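\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\subjclass[2020]{14L30 (20G15)}
\keywords{Generic stabilisers; reductive groups; unipotent radical; semicontinuity}


\title{Reductive stabilisers and characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a reductive group acts on a quasi-projective variety over an algebraically closed field.  Martin showed that the points whose stabiliser is reductive and of least dimension form an open set.  We give a short elementary proof, by a dimension count with characteristic polynomials.  It applies to any linear algebraic group acting on any variety.
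\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider an action of a linear algebraic group $G$ on a nonempty variety $V$, over an algebraically closed field $k$ of any characteristic.  The group may be disconnected and the variety may be reducible.  Which properties of a stabiliser $G_v$ pass to the stabilisers of nearby points?  Reductivity on its own does not (Example~\ref{exmp:SL2}), but it does when $\dim(G_v)$ takes its least value $r$.  Put
$$ V_{\rm red}= \{v\in V\mid \dim(G_v)= r \mbox{ and $G_v$ is reductive}\}. $$
The purpose of this note is to give a simple proof of the following result.

\begin{thm}
\label{thm:main}
 The set $V_{\rm red}$ is open in $V$.
\end{thm}

\noindent This is due to Martin \cite[Thm.~1.1]{Mar} when $G$ is reductive and $V$ is quasi-projective, with $G$ transitive on the irreducible components of $V$.  We need none of these hypotheses.  (The separate results of \cite{Mar} on principal stabilisers are not treated here.)

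Martin's proof locates the unipotent radical $R_u(G_v)$ inside the unipotent radical of an R-parabolic subgroup $P$ of $G$, by means of the theory of $G$-complete reducibility.  It then combines the semicontinuity of stabiliser dimension for $P$ and for $R_u(P)$, the completeness of $G/P$, and the finiteness of the number of conjugacy classes of R-parabolic subgroups.

There are several related results.  For complex groups acting on smooth varieties, Theorem~\ref{thm:main} follows from work of Richardson \cite[Cor.~9.1.2]{Rich}, as Martin points out.  Prasad and Yu \cite[Thm.~1.2]{PY} proved an analogue for flat affine group schemes over a discrete valuation ring; see also Vasiu \cite{Vas}.  Gille and Guralnick \cite[Thm.~4.1]{GG} showed, again using group schemes over valuation rings, that the largest dimensions of a solvable subgroup and of a unipotent subgroup are upper semicontinuous in families.  Their theorem and the structure theory of reductive groups together give another route to our results (Remark~\ref{rem:GG}).

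The proof below involves no parabolic subgroups, complete varieties or valuations, and it uses nothing about reductive groups beyond their definition.  It rests on two textbook theorems: Chevalley's on the dimension of fibres and Kolchin's on fixed vectors.  Each is applied once.  We obtain a slightly stronger statement.

\begin{thm}
\label{thm:usc}
 Let $N\geq \dim(G)$ be a positive integer.  Then the function
 $$ \delta(v)= N\dim(G_v)+ \dim(R_u(G_v)) $$
 is upper semicontinuous on $V$.
\end{thm}

The idea is to exhibit $\delta(v)$ as the local dimension of a fibre of a morphism.  Fix $N$ as in the theorem and an embedding of $G$ as a closed subgroup of some $\GL_n(k)$.  Write $\chi(g)$ for the characteristic polynomial of the matrix $g$.

\begin{defn}
\label{defn:XH}
 For a closed subgroup $H$ of $G$, set
 $$ X_H= \{(x,y_1,\ldots, y_N)\in H^{N+1}\mid \chi(xy_i)= \chi(y_i) \mbox{ for } 1\leq i\leq N\}. $$
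 This is a closed subset of $H^{N+1}$ containing the point $\one= (1,\ldots, 1)$.
\end{defn}

\noindent Suppose $H$ is connected.  If $x\in R_u(H)$ then the equations impose no condition on the $y_i$.  If $x$ lies outside a certain finite extension of $R_u(H)$ then each $y_i$ loses a dimension, and $N$ is too large for the freedom in $x$ to make up the loss.  So the dimension of $X_H$ measures that of $R_u(H)$, although the equations do not depend on $H$.

The separate ingredients are not new.  Lemma~\ref{lem:kernel} is a form of the classical description of the kernel of a semisimplified representation, familiar from the pseudocharacters of Taylor \cite{Tay} and the determinants of Chenevier \cite{Che}.  Taking fibre powers to magnify a jump in fibre dimension is a standard device (cf.\ \cite{Ada}).  Applying Chevalley's theorem along the identity section is the usual way to show that $\dim(G_v)$ is upper semicontinuous.  The variety $C$ to which we apply it is a closed subset of the stabiliser variety \cite[Defn.~1.8]{Mar}, which Martin introduced to study principal stabilisers.  What we have not found elsewhere is the formula of Lemma~\ref{lem:count} and the resulting proof of Theorem~\ref{thm:main}.

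Section~\ref{sec:prelims} states the standard facts that we use, Section~\ref{sec:mainthm} gives the proof, and Section~\ref{sec:ex} illustrates it for $\SL_2(k)$.

\section{Preliminaries}
\label{sec:prelims}

Varieties are separated and are identified with their sets of $k$-points; in particular, stabilisers and fibres carry their reduced structure, as in \cite{Mar}.  The identity component of a linear algebraic group $H$ is written $H^0$.  The unipotent radical $R_u(H)= R_u(H^0)$ is the largest closed connected normal unipotent subgroup of $H$, and $H$ is {\em reductive} if $R_u(H)= 1$, or equivalently if $\dim(R_u(H))= 0$.

For a point $z$ of a variety $Z$, let $\dim_z(Z)$ be the largest dimension of an irreducible component of $Z$ through $z$.  We set $\dim(\emptyset)= -\infty$.  Recall that if all fibres of a morphism $Z\to Y$ have dimension at most $e$ then $\dim(Z)\leq \dim(Y)+ e$ \cite[AG.10.1]{Bo}.  A function $f\colon Z\to {\mathbb Z}$ is {\em upper semicontinuous} if $\{z\in Z\mid f(z)\leq t\}$ is open for every integer $t$.

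\begin{thm}[Chevalley {\cite[Thm.~13.1.3]{EGA}}]
\label{thm:chevalley}
 For any morphism of varieties $\eta\colon Z\to Y$, the function $z\mapsto \dim_z(\eta^{-1}(\eta(z)))$ is upper semicontinuous on $Z$.
\end{thm}

\begin{thm}[Kolchin {\cite[4.4, 4.8]{Bo}}]
\label{thm:kolchin}
 A unipotent algebraic group fixes a nonzero vector in each of its nonzero finite-dimensional rational modules.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:mainthm}

In the next two lemmas, $H$ is any closed subgroup of $G$.

\begin{lem}
\label{lem:kernel}
 The set $K= \{x\in H\mid \chi(xy)= \chi(y) \mbox{ for all } y\in H\}$ is a closed subgroup of $H$, and $K^0= R_u(H)$.
\end{lem}

\begin{proof}
 The set $K$ is defined by polynomial equations and is the stabiliser of the function $\chi|_H$ under left translation, so it is a closed subgroup.  It is normal because $\chi$ is invariant under conjugation.  Taking $y= 1$ shows that its elements are unipotent.  Hence $K^0\leq R_u(H)$.

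 Conversely, let $S$ be a composition factor of the $H$-module $k^n$.  The vectors of $S$ fixed by the normal subgroup $R_u(H)$ form a submodule, which is nonzero by Theorem~\ref{thm:kolchin} and so equals $S$.  Thus if $x\in R_u(H)$ and $y\in H$ then $xy$ and $y$ act in the same way on every composition factor, which gives $\chi(xy)= \chi(y)$.  So the connected group $R_u(H)$ lies in $K^0$.
\end{proof}

\begin{lem}
\label{lem:count}
 We have $\dim_{\one}(X_H)= N\dim(H)+ \dim(R_u(H))$.
\end{lem}

\begin{proof}
 Since $X_{H^0}$ is an open neighbourhood of $\one$ in $X_H$, we may assume that $H$ is connected, and hence irreducible.  Let $d= \dim(H)$ and let $K$ be as in Lemma~\ref{lem:kernel}.  Separating the points of $X_H$ with $x\in K$ from those with $x\not\in K$, we write
 $$ X_H= (K\times H^N)\cup X'. $$
 By Lemma~\ref{lem:kernel}, the closed subset $K\times H^N$ has dimension $Nd+ \dim(R_u(H))$ at $\one$.  It therefore suffices to show that the closure of the open subset $X'$ has dimension at most $Nd$.

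 If $x\in H\setminus K$ then $Y_x= \{y\in H\mid \chi(xy)= \chi(y)\}$ is a proper closed subset of $H$, so $\dim(Y_x)\leq d-1$.  The fibre over $x$ of the first projection $X'\to H\setminus K$ is $\{x\}\times Y_x^N$.  As $d\leq N$, we get
 $$ \dim(\overline{X'})= \dim(X')\leq d+ N(d-1)\leq Nd, $$
 as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:usc}]
 Consider the closed subset
 $$ C= \{(v,x,y_1,\ldots, y_N)\in V\times X_G\mid x\cdot v= y_1\cdot v= \cdots = y_N\cdot v= v\} $$
 of $V\times X_G$.  The projection $\eta\colon C\to V$ has fibres $\eta^{-1}(v)= \{v\}\times X_{G_v}$, so Lemma~\ref{lem:count} gives
 $$ \delta(v)= \dim_{(v,\one)}(\eta^{-1}(v)). $$
 Since $v\mapsto (v,\one)$ is a morphism from $V$ to $C$, Theorem~\ref{thm:chevalley} shows that $\delta$ is upper semicontinuous.  This is Theorem~\ref{thm:usc}.

 Every stabiliser has dimension at least $r$, so $\delta(v)\leq Nr$ if and only if $\dim(G_v)= r$ and $\dim(R_u(G_v))= 0$.  Hence $V_{\rm red}= \{v\in V\mid \delta(v)\leq Nr\}$, and this set is open.
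\end{proof}

\begin{rem}
\label{rem:strata}
 By Theorem~\ref{thm:usc}, $\dim(R_u(G_v))$ is upper semicontinuous on any subvariety of $V$ on which $\dim(G_v)$ is constant.  Taking the locus where $\dim(G_v)= r$, we recover the refinement of Theorem~\ref{thm:main} given in \cite[Rem.~3.5]{Mar}.
\end{rem}

\begin{rem}
\label{rem:GG}
 With heavier tools one can replace $N$ by $1$ in Theorem~\ref{thm:usc}.  Let $d_s(H)$ and $d_u(H)$ be the largest dimensions of a solvable and of a unipotent closed subgroup of $H$.  If $H^0/R_u(H)$ has rank $\ell$ and $m$ positive roots, then it has dimension $\ell+ 2m$, while $d_u(H)= \dim(R_u(H))+ m$ and $d_s(H)= d_u(H)+ \ell$.  Hence
 $$ \dim(H)+ \dim(R_u(H))= d_s(H)+ d_u(H). $$
 For $H= G_v$, both terms on the right are upper semicontinuous in $v$ by \cite[Thm.~4.1]{GG}.
\end{rem}

\section{Examples}
\label{sec:ex}

We finish with two examples, in which $G= \SL_2(k)\leq \GL_2(k)$.  Let $T$ be the diagonal subgroup of $G$ and let $U$ be the upper unitriangular subgroup.

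\begin{exmp}
\label{exmp:SL2}
 For $x,y\in T$, we have $\chi(xy)= \chi(y)$ if and only if $x= 1$ or $x= y^{-2}$.  So $X_T$ is the union of $\{1\}\times T^N$ and a curve, and has dimension $N$.  By contrast, $X_U= U^{N+1}$ has dimension $N+1$.

 Now let $G$ act on $V= G$ by conjugation.  If $\tr(v)\neq \pm 2$ then $G_v$ is conjugate to $T$; if $\tr(v)= \pm 2$ and $v\neq \pm 1$ then $G_v^0$ is conjugate to $U$; and if $v= \pm 1$ then $G_v= G$.  The corresponding values of $\delta$ are $N$, $N+1$ and $3N$, and $V_{\rm red}$ is the open set where $\tr(v)\neq \pm 2$.  The set of all points with reductive stabiliser is $V_{\rm red}\cup \{\pm 1\}$.  This is not open, since it meets the line $U$ in a single point.
\end{exmp}

\begin{exmp}
\label{exmp:precautions}
 The dimension in Lemma~\ref{lem:count} has to be taken locally.  Let $H$ be the normaliser of $T$ in $G$, a reductive group of dimension $1$.  All elements of $H\setminus T$ have trace $0$, so $X_H$ contains $T\times (H\setminus T)^N$, which has dimension $N+1$ but does not pass through $\one$.  The lemma also needs some lower bound on $N$.  If we allowed $N= 1$ then $X_G$ would be the hypersurface $\tr(xy)= \tr(y)$ in $G^2$, whose dimension at $\one$ is $5$ rather than $3$.
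\end{exmp}

\begin{thebibliography}{00}

\bibitem{Ada}
J.~Adamus,
\emph{Vertical components in fibre powers of analytic spaces},
J. Algebra \textbf{272} (2004), 394--403.

\bibitem{Bo}
A.~Borel,
\emph{Linear algebraic groups}, second edition,
Graduate Texts in Mathematics \textbf{126}, Springer-Verlag, New York, 1991.

\bibitem{Che}
G.~Chenevier,
\emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings},
in \emph{Automorphic forms and Galois representations, Vol.~1}, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{414}, Cambridge Univ.\ Press, 2014, 221--285.  {\tt arXiv:0809.0415}.

\bibitem{GG}
P.~Gille, R.M.~Guralnick,
\emph{Unipotent subgroups of stabilizers}, {\tt arXiv:2211.09876}.

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie},
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{28} (1966).

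\bibitem{Mar}
B.~Martin,
\emph{Generic stabilisers for actions of reductive groups},
Pacific J. Math.\ \textbf{279} (2015), 397--422.  {\tt arXiv:1506.02607}.

\bibitem{PY}
G.~Prasad, J.-K.~Yu,
\emph{On quasi-reductive group schemes},
J. Algebraic Geom.\ \textbf{15} (2006), 507--549.  {\tt arXiv:math/0405381}.

\bibitem{Rich}
R.W.~Richardson,
\emph{Deformations of Lie subgroups and the variation of isotropy subgroups},
Acta Math.\ \textbf{129} (1972), 35--73.

\bibitem{Tay}
R.~Taylor,
\emph{Galois representations associated to Siegel modular forms of low weight},
Duke Math.\ J. \textbf{63} (1991), 281--332.

\bibitem{Vas}
A.~Vasiu,
\emph{On two theorems for flat, affine group schemes over a discrete valuation ring},
Cent.\ Eur.\ J. Math.\ \textbf{3} (2005), 14--25.  {\tt arXiv:math/0406351}.

\end{thebibliography}
\end{document}
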